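\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Net{\operatorname{Net}}
\def\Rat{\operatorname{Rat}}
\def\Hom{\operatorname{Hom}}
\def\ind{\operatorname{ind}}
\def\rot{\operatorname{rot}}
\def\sign{\operatorname{sign}}

\begin{document}

\title{Flows and Poisson Brackets of Directed Networks in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proved that the universal Poisson brackets
on the edge weights of networks in an annulus descend to rational matrix
functions and to loops in the Grassmannian. We give a short proof of this
theorem in full generality. An identity at a single vertex and a summation
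by parts express the induced bracket by one formula, which is the same in
every chart of the Grassmannian. The trigonometric R-matrix bracket is a
special case.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite{Po} parametrized cells in Grassmannians by the boundary
measurements of weighted directed graphs in a disk. Gekhtman, Shapiro and
Vainshtein studied the Poisson geometry of this construction in \cite{GSV1}.
In \cite{GSV2} they carried it over to an annulus, where the measurements
become rational functions of a spectral parameter. Their main result
\cite[Theorems 3.3 and 4.7]{GSV2} says that a six-parameter family of
brackets on edge weights induces a two-parameter family on rational matrix
functions that does not depend on the network. Moreover, the families
obtained for different sets of sources glue to a single family on the space
of Grassmannian loops. When the sources lie on one circle and the sinks on
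the other, the family contains the trigonometric Sklyanin bracket
\cite[Theorem 3.13]{GSV2}.

The proof in \cite{GSV2} has three stages. First, the brackets of two
measurements are listed for various relative positions of four boundary
vertices. The other positions are reduced to these by symmetries, and the
list is verified by an induction on the network whose details are left to
the reader. Second, the Jacobi identity is deduced from a realization
theorem. Third, the charts are glued by means of a theorem on path reversal,
which requires another induction. For separated sources and sinks, R-matrix
relations have since been derived for noncommutative weights in \cite{AOS},
and for quantum weights in \cite{Ch}, where the annulus is glued from a disk
and the relations of \cite{ChSh} are used. We know of no other approach to
the theorem for arbitrary sources and sinks, or to its Grassmannian part.

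The proof given here needs no induction on the network, no list of positions
and no path reversal. The logarithmic gradient of a measurement is a flow
$a\xi$ on the graph, where $a$ sums the paths coming from the source and
$\xi$ sums the paths going to the sink. The bracket of two measurements is a
sum over the vertices of $2\times2$ determinants formed from two such flows,
$a\xi$ and $c\eta$. Exchanging $\xi$ and $\eta$ preserves the determinant at
a black vertex and changes its sign at a white one. Hence the bracket is a
combination of two sums in which the colors play no role, and such sums
reduce to boundary terms. The answer does not mention the set of sources, so
the charts agree automatically.

Several ingredients are borrowed, although we prove everything that we use.
The determinant at a vertex is the local intersection pairing of Goncharov
and Kenyon \cite[Appendix]{GK}. Its relation to network brackets and to
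Goldman-type brackets, in which two paths exchange their tails, is developed
in \cite{Ov,AOS}. Flows obtained by multiplying a solution of a linear
system by a solution of the transposed system are standard in dimer theory,
see \cite{KLRR}. Machacek \cite[Section 3]{Ma} showed by induction, on any
orientable surface, that the signs of paths can be absorbed into the edge
weights; our direct argument uses turning angles, as does Izosimov
\cite{Iz}. The idea of deducing the Jacobi identity from a realization
theorem and the small network that simulates a crossing both come from
\cite{GSV2}.

In Section~\ref{sec:net} we recall the definitions and write the boundary
measurements as entries of an inverse matrix, see Lemma~\ref{signs}
and~\eqref{green}.

In Section~\ref{sec:rat} we establish the summation formula for flows, see
Lemma~\ref{stokes}, and compute the bracket of two measurements, see
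Proposition~\ref{key}. Together with a short proof of the realization
theorem, this gives the Poisson structures on rational matrix functions, see
Theorem~\ref{mainrat}, and the R-matrix bracket, see Theorem~\ref{sklyanin}.

In Section~\ref{sec:gr} we obtain the Poisson structures on Grassmannian
loops, see Theorem~\ref{maingr}.

\section{Networks and their boundary measurements}\label{sec:net}

\subsection{Networks, paths and weights}
The definitions in this subsection are those of \cite{GSV2}. A
\emph{network} $N$ consists of a finite directed graph $(V,E)$ embedded in a
plane annulus, nonzero real weights $w_e$, $e\in E$, and a \emph{cut}, that
is, a simple curve running from the inner circle to the outer one. A vertex
on the boundary has degree one and is a \emph{source} or a \emph{sink}. An
internal vertex has degree three and is either \emph{white}, with one
incoming edge, or \emph{black}, with one outgoing edge. Directed cycles are
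allowed. The edges and the cut are smooth and transversal to the boundary,
and directed paths have no cusps.

After an isotopy of the plane, the annulus is round and the cut lies on the
ray $\theta=0$, where $\theta$ is the polar angle. We may also assume that
the cut avoids the vertices and is transversal to the edges. The
\emph{index} $\ind\gamma$ of an oriented curve $\gamma$ is the number of its
clockwise crossings of the cut minus the number of counterclockwise ones.
Starting from the cut, label the vertices on the outer circle
$b_1,\dots,b_{n_1}$ counterclockwise, and those on the inner circle
$b_{n_1+1},\dots,b_n$ clockwise. Let $I$ and $J$ be the index sets of the
sources and the sinks, $k=|I|$, $m=|J|$. We fix $n$, $k$ and
$n_1\in[0,n]$, and write $\Net_I$ for the set of networks with a given $I$.
We assume $0<k<n$, since otherwise the target spaces below are points.

Let $P$ be a directed path from $b_i$ to $b_j$, possibly with repeated
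edges. If both ends lie on the same circle, close $P$ by the
counterclockwise arc from $b_j$ to $b_i$. Otherwise, go counterclockwise
from $b_j$ to the cut, then along the cut, and then counterclockwise to
$b_i$. Let $\rot(C_P)$ be the rotation number of the resulting closed curve
$C_P$; its parity is called the concordance number in \cite{GSV2}. The
weight of $P$ is
\[
w_P=(-1)^{\rot(C_P)-1}\lambda^{\ind P}\prod_{e\in P}w_e .
\]
The \emph{boundary measurement} $M_{ij}$, $i\in I$, $j\in J$, is the sum of
$w_P$ over all paths from $b_i$ to $b_j$. We will see in a moment that this
series is a rational function. Thus we get a rational map $M_N$ from the
space of weights $(\R\setminus0)^E$ to the space $\Rat_{k,m}$ of real
rational $k\times m$ matrix functions of $\lambda$.

Let $\nu(i,j)$ be the number of elements of $I$ strictly between $i$ and
$j$. For any $M\in\Rat_{k,m}$ put
\[
z_{ij}=(-1)^{\nu(i,j)}M_{ij},
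\]
and let $\bar X$ be the $k\times n$ matrix that has the identity matrix in
the columns $I$ and $(z_{ij})$ in the columns $J$. Its row space
$X(\lambda)$ belongs to the space $LG_k(n)$ of \emph{Grassmannian loops},
that is, of rational maps $\R\to G_k(n)$. This identifies $\Rat_{k,m}$ with
the set $LG_k^I(n)$ of loops whose $I$th Pl\"ucker coordinate is not
identically zero. It turns $M_N$ into the \emph{Grassmannian boundary
measurement map} $X_N$.

\subsection{Boundary measurements as entries of an inverse matrix}
Below $[\,\cdot\,]$ around a condition stands for $1$ if the condition holds
and for $0$ otherwise.

\begin{lemma}\label{signs}
There are signs $\varepsilon_e=\pm1$, independent of the weights, such that
for every path $P$ from a source $b_i$ to a sink $b_j$
\[
(-1)^{\nu(i,j)}w_P=\prod_{e\in P}u_e,\qquad\text{where}\quad
u_e=u_e(\lambda)=\varepsilon_ew_e\lambda^{\ind e}.
\]
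\end{lemma}

\begin{proof}
Attach a direction to each vertex: that of the incoming edge at a white
vertex, that of the outgoing edge at a black vertex, and the
counterclockwise tangent to the circle at a boundary vertex. Choose an
argument $\vartheta_v\in\R$ of the direction at $v$. For $v=b_l$ take
$\theta_l+\pi/2$, where $\theta_l\in(0,2\pi)$ is the polar angle of $b_l$.
Given an edge $e=(v,v')$, turn from the direction at $v$ onto $e$, follow
$e$, and turn to the direction at $v'$, with both corner angles in
$(-\pi,\pi)$. The total angle is $\vartheta_{v'}-\vartheta_v+2\pi n_e$ for
an integer $n_e$.

When $P$ passes an internal vertex, one of the two corner angles there is
zero and the other is the corner angle of $P$. So along $P$, including the
corners at its ends, $C_P$ turns by
$\theta_j-\theta_i+2\pi\sum_{e\in P}n_e$. On the rest of $C_P$ only the
circular arcs contribute, since the corners at the two ends of the cut
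cancel. These arcs give $\theta_i-\theta_j+2\pi\chi$, where $\chi=1$ if
$b_i$ and $b_j$ lie on different circles or $\theta_i<\theta_j$, and
$\chi=0$ otherwise. By the labeling rule, $\chi=[i<j]$ for $i\le n_1$ and
$\chi=[i>j]$ for $i>n_1$. On the other hand,
$\nu(i,j)\equiv\nu_i+\nu_j+[i<j]\pmod 2$, where $\nu_l$ is the number of
elements of $I$ smaller than $l$. Therefore
\[
\nu(i,j)+\rot(C_P)-1\equiv
\bigl(\nu_i+[i\le n_1]\bigr)+\nu_j+\sum_{e\in P}n_e \pmod 2.
\]
Take $\varepsilon_e=(-1)^{n_e}$, with an extra factor
$(-1)^{\nu_i+[i\le n_1]}$ if $e$ starts at a source $b_i$, and an extra
factor $(-1)^{\nu_j}$ if $e$ ends at a sink $b_j$.
\end{proof}

Let $W(\lambda)$ be the $V\times V$ matrix whose $(v,v')$ entry is the sum
of $u_e$ over the edges from $v$ to $v'$. As a polynomial in the weights,
$\det(1-W)$ has constant term $1$. By Lemma~\ref{signs},
\begin{equation}\label{green}
z_{ij}(\lambda)=\Gamma_\lambda(b_i,b_j),\qquad\text{where}\quad
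\Gamma_\lambda=\sum_{r\ge0}W(\lambda)^r=(1-W(\lambda))^{-1}.
\end{equation}
In particular, the measurements are rational in $\lambda$ and the weights.
They are regular wherever $\lambda\ne0$ and $1-W(\lambda)$ is invertible.

\section{Poisson properties of boundary measurements}\label{sec:rat}

\subsection{Universal brackets and flows}
Number the half-edges at an internal vertex $v$ clockwise by $1,2,3$,
starting with the incoming one if $v$ is white and with the outgoing one if
$v$ is black. Following \cite{GSV2}, assign a nonzero variable to every
half-edge of the graph, and let $w_e$ be the product of the two variables on
$e$. The variables $x_v^1,x_v^2,x_v^3$ at $v$ have the brackets
\[
\{x_v^p,x_v^q\}=\alpha_{pq}x_v^px_v^q\quad(v\text{ white}),\qquad
\{x_v^p,x_v^q\}=\beta_{pq}x_v^px_v^q\quad(v\text{ black}),
\]
where $(\alpha_{pq})$ and $(\beta_{pq})$ are constant skew-symmetric
matrices, and all other brackets vanish. This induces the six-parameter
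family of \emph{universal} Poisson brackets $\{\cdot,\cdot\}_N$ on the edge
weights. Put
\begin{equation}\label{cond}
\alpha=\alpha_{23}+\alpha_{13}-\alpha_{12},\qquad
\beta=\beta_{23}+\beta_{13}-\beta_{12}.
\end{equation}

The cut divides the edges into pieces. Let $f$ assign a number to each
piece, and let $f_v^1,f_v^2,f_v^3$ be its values next to $v$. For
$\zeta\ne0$, we call $f$ a \emph{$\zeta$-flow} if
$f_v^1=f_v^2+f_v^3$ at every internal vertex and, at every crossing with the
cut, the value of $f$ on the side $\theta=2\pi$ is $\zeta$ times its value
on the side $\theta=0$. For two flows put
\[
\omega_v(f,g)=f_v^2g_v^3-f_v^3g_v^2,\qquad
\omega(f,g)=\sum_{v\text{ internal}}\omega_v(f,g).
\]
Observe that
$f_v^1g_v^3-f_v^3g_v^1=f_v^2g_v^1-f_v^1g_v^2=\omega_v(f,g)$. Hence, if
$\Phi$ and $\Psi$ are functions of the weights whose gradients
$f_e=w_e\,\partial\Phi/\partial w_e$ and
$g_e=w_e\,\partial\Psi/\partial w_e$ are $1$-flows, then
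\begin{equation}\label{local}
\{\Phi,\Psi\}_N=\alpha\sum_{v\text{ white}}\omega_v(f,g)
+\beta\sum_{v\text{ black}}\omega_v(f,g).
\end{equation}

The \emph{outflow} $f_l$ of a flow at $b_l$ is its value next to $b_l$ if
$b_l$ is a sink, and minus this value if $b_l$ is a source. Put
\[
F_1=\sum_{l\le n_1}f_l,\qquad F_2=\sum_{l>n_1}f_l.
\]
Let $F_0$ be the sum of the values of $f$ on the side $\theta=0$ of the cut,
taken with plus for clockwise crossings and with minus for the others. For a
flow $g$ define $G_0,G_1,G_2$ in the same way. Finally, write
$\sigma_{ll'}=\sign(l'-l)$.

\begin{lemma}\label{stokes}
Let $f$ be a $\zeta$-flow and $g$ a $\zeta^{-1}$-flow. Then
\begin{gather}
F_1+F_2=(\zeta-1)F_0,\qquad G_1+G_2=(\zeta^{-1}-1)G_0,\label{balance}\\
-\omega(f,g)=\sum_{l,l'=1}^n\sigma_{ll'}f_lg_{l'}
+\zeta F_0(G_1-G_2)-\zeta^{-1}G_0(F_1-F_2).\label{sum}
\end{gather}
\end{lemma}

\begin{proof}
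Open the annulus along the cut. We get a graph in a disk, on which $f$ and
$g$ are conserved at all internal vertices. The total outflow of each
through the boundary of the disk is zero, which is~\eqref{balance}.

Since the disk is simply connected, there are functions $\varphi$ and $\psi$
on the faces such that $f=\varphi_L-\varphi_R$ and $g=\psi_L-\psi_R$ on each
edge, where $L$ and $R$ are the faces to its left and right. Go
counterclockwise around an internal vertex, or along the boundary of the
disk, through the faces $0,1,\dots,h$, the last being the same as the first.
The successive outflows are $\hat f_p=\varphi_p-\varphi_{p-1}$ and
$\hat g_p=\psi_p-\psi_{p-1}$. Summing first over $p$, we get
\[
\Omega:=\sum_{p<q}(\hat f_p\hat g_q-\hat f_q\hat g_p)
=\sum_{q=1}^h(\varphi_{q-1}\psi_q-\varphi_q\psi_{q-1}).
\]
The right hand side has one term for each end of an edge met on the way, and
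the two ends of an edge give opposite terms. Consequently, the sum of
$\Omega$ over the internal vertices equals $\Omega$ for the boundary of the
disk. At an internal vertex the outflows are $\pm(-f_v^1,f_v^3,f_v^2)$, and
similarly for $g$, so $\Omega=-\omega_v(f,g)$ there.

It remains to compute $\Omega$ for the boundary. It consists of four arcs:
the outer circle, the side $\theta=2\pi$, the inner circle and the side
$\theta=0$. The vertices $b_1,\dots,b_n$ are met in this order, and the
total outflows through the four arcs are
\[
(F_1,\,-\zeta F_0,\,F_2,\,F_0)\qquad\text{and}\qquad
(G_1,\,-\zeta^{-1}G_0,\,G_2,\,G_0).
\]
Pairs $p<q$ with both members on the circles give the first term
in~\eqref{sum}. Pairs inside the second arc cancel those inside the fourth,
since the order is reversed and $\zeta\zeta^{-1}=1$. Pairs with exactly one
member in the fourth arc give $(-F_0)G_0-F_0(-G_0)=0$. The remaining pairs
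have one member in the second arc and one on a circle, and they give the
last two terms in~\eqref{sum}.
\end{proof}

\subsection{Induced brackets on $\Rat_{k,m}$}\label{induced}
As in \cite{GSV2}, the values of the matrix entries serve as coordinates on
$\Rat_{k,m}$. Since derivatives occur in the brackets, we include them as
well. Thus the \emph{coordinates} are $z_{ij}^{(r)}(t)$ with $r\ge0$ and
$t\ne0$, and a \emph{function} is a rational expression in finitely many
coordinates. (At $t=0$ a measurement may have a pole for all weights. Where
it has none, the identities below extend to $t=0$ by continuity.) By Hermite
interpolation, any finite set of coordinates takes arbitrary values on
polynomial matrices. So a skew-symmetric bracket obeying the Leibniz rule
can be prescribed freely on the coordinates. It suffices to check the Jacobi
identity and the Poisson property of a map on the coordinates.

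\begin{theorem}\label{mainrat}
For any $I$, $\alpha$ and $\beta$ there is a unique Poisson bracket
$\{\cdot,\cdot\}_I$ on $\Rat_{k,m}$ such that $M_N$ is Poisson for every
$N\in\Net_I$ and every universal bracket satisfying~\eqref{cond}. It depends
linearly on $(\alpha,\beta)$ and is given by~\eqref{def} below.
\end{theorem}

We start by writing down the bracket. The tangent space to $G_k(n)$ at a
subspace $Y$ is $\Hom(Y,\R^n/Y)$, so the cotangent space is
$Y\otimes Y^\perp$. In the chart $I$ we have $dz_{ij}=a\otimes\xi$, where
\begin{equation}\label{covector}
a\text{ is the row of $\bar X$ labeled by }i,\qquad
\xi_l=\begin{cases}\delta_{lj},&l\in J,\\ -z_{lj},&l\in I.\end{cases}
\end{equation}
Put
\[
r_{ll'}=r_{ll'}(t,s)=\begin{cases}
\sigma_{ll'}+\dfrac{t+s}{t-s},& l,l'\le n_1,\\[2mm]
\sigma_{ll'}-\dfrac{t+s}{t-s},& l,l'>n_1,\\[2mm]
0&\text{otherwise}.
\end{cases}
\]
Let $X$ be any loop, $a\otimes\xi$ a covector at $X(t)$, and $c\otimes\eta$
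a covector at $X(s)$. With a dot denoting the derivative, define
\begin{align*}
\Pi^1&=\sum_{l,l'=1}^n r_{ll'}\,a_l\eta_l\,c_{l'}\xi_{l'},\\
\Pi^2&=-\sum_{l,l'=1}^n\sigma_{ll'}\,a_l\xi_l\,c_{l'}\eta_{l'}\\
&\qquad+2s\langle c\otimes\eta,\dot X(s)\rangle\sum_{l\le n_1}a_l\xi_l
-2t\langle a\otimes\xi,\dot X(t)\rangle\sum_{l\le n_1}c_l\eta_l .
\end{align*}
Both expressions are linear in each of $a,\xi,c,\eta$, so
\begin{equation}\label{Pi}
\Pi_X(t,s)=\frac{\alpha-\beta}2\,\Pi^1+\frac{\alpha+\beta}2\,\Pi^2
\end{equation}
is a bilinear pairing between the cotangent spaces at $X(t)$ and $X(s)$. It
changes sign when $(t,a,\xi)$ and $(s,c,\eta)$ are interchanged.

The pairing has no pole at $t=s$. Indeed, the coefficient of $(t+s)/(t-s)$
in $\Pi^1$ is
\[
\sum_{l\le n_1}a_l\eta_l\sum_{l\le n_1}c_l\xi_l
-\sum_{l>n_1}a_l\eta_l\sum_{l>n_1}c_l\xi_l ,
\]
and it vanishes at $t=s$, since then $a\perp\eta$ and $c\perp\xi$. We can
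therefore define a skew-symmetric bracket on $\Rat_{k,m}$ by
\begin{equation}\label{def}
\{z_{ij}^{(r)}(t),z_{i'j'}^{(r')}(s)\}_I
=\partial_t^r\partial_s^{r'}\,\Pi_X(t,s)(dz_{ij},dz_{i'j'}).
\end{equation}
The right hand side is a polynomial in the coordinates at $t$ and $s$; for
$t=s$ this follows from Taylor's formula.

\begin{proposition}\label{key}
Let $N\in\Net_I$, and let $t,s\ne0$ and the weights be such that $1-W(t)$
and $1-W(s)$ are invertible. Then
\[
\{z_{ij}(t),z_{i'j'}(s)\}_N=\Pi_{X_N}(t,s)(dz_{ij},dz_{i'j'}).
\]
\end{proposition}

\begin{proof}
By continuity we may assume $t\ne s$. As in~\eqref{covector}, write
$dz_{ij}=a\otimes\xi$ at $X_N(t)$ and $dz_{i'j'}=c\otimes\eta$ at $X_N(s)$.

First we extend these four vectors to functions on the graph. Mark a point
inside each edge $e$, off the cut. Place the factor $\varepsilon_ew_e$ at
the mark, a factor $t$ at each clockwise crossing of the cut, and a factor
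$t^{-1}$ at each counterclockwise one. The factors on $e$ multiply to
$u_e(t)$. For any other point $y$ inside $e=(v,v')$ put
\begin{align*}
a(y)&=\Gamma_t(b_i,v)\cdot(\text{product of the factors between $v$ and $y$}),\\
\xi(y)&=(\text{product of the factors between $y$ and $v'$})\cdot\Gamma_t(v',b_j).
\end{align*}
Define $c(y)$ and $\eta(y)$ in the same way using $i'$, $j'$ and $s$. The
identities $\Gamma=1+\Gamma W=1+W\Gamma$ give
\begin{equation}\label{rules}
\begin{aligned}
&a_v^1=a_v^2=a_v^3, &\quad&\xi_v^1=\xi_v^2+\xi_v^3 &\quad&(v\text{ white}),\\
&a_v^1=a_v^2+a_v^3, &&\xi_v^1=\xi_v^2=\xi_v^3 &&(v\text{ black}).
\end{aligned}
\end{equation}
They also show that next to $b_l$ we have $a(y)=\Gamma_t(b_i,b_l)=a_l$,
while $\xi(y)=\Gamma_t(b_l,b_j)$ equals $\xi_l$ at a sink and $-\xi_l$ at a
source. The same holds for $c$ and $\eta$.

By~\eqref{rules}, the product of $a$ or $c$ with $\xi$ or $\eta$ is
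conserved at every internal vertex. It does not jump at a mark, where
$\varepsilon_ew_e$ just passes from one factor to the other. Hence $a\xi$
and $c\eta$ are $1$-flows, $a\eta$ is a $t/s$-flow, and $c\xi$ is an
$s/t$-flow. Their outflows at $b_l$ are $a_l\xi_l$, $c_l\eta_l$,
$a_l\eta_l$ and $c_l\xi_l$.

Since $d\Gamma=\Gamma\,dW\,\Gamma$, for $e=(v,v')$ we have
\[
w_e\frac{\partial z_{ij}(t)}{\partial w_e}
=\Gamma_t(b_i,v)\,u_e(t)\,\Gamma_t(v',b_j),
\]
which is the value of $a\xi$ on $e$. So the required bracket is given
by~\eqref{local} with $f=a\xi$ and $g=c\eta$. Now exchange $\xi$ and $\eta$.
By~\eqref{rules},
\begin{align*}
\omega_v(a\xi,c\eta)&=a_v^1c_v^1\,(\xi_v^2\eta_v^3-\xi_v^3\eta_v^2)
=-\omega_v(a\eta,c\xi)&&(v\text{ white}),\\
\omega_v(a\xi,c\eta)&=\xi_v^1\eta_v^1\,(a_v^2c_v^3-a_v^3c_v^2)
=\omega_v(a\eta,c\xi)&&(v\text{ black}).
\end{align*}
Therefore
\[
\{z_{ij}(t),z_{i'j'}(s)\}_N
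=-\frac{\alpha-\beta}2\,\omega(a\eta,c\xi)
+\frac{\alpha+\beta}2\,\omega(a\xi,c\eta),
\]
and Lemma~\ref{stokes} applies to both terms.

For $f=a\eta$, $g=c\xi$ we have $\zeta=t/s\ne1$, so \eqref{balance}
determines $F_0$ and $G_0$. The last two terms of~\eqref{sum} add up to
\begin{multline*}
\frac{t(F_1+F_2)(G_1-G_2)+s(G_1+G_2)(F_1-F_2)}{t-s}\\
=\frac{t+s}{t-s}(F_1G_1-F_2G_2)-(F_1G_2-F_2G_1).
\end{multline*}
The last bracket cancels those terms of $\sum\sigma_{ll'}f_lg_{l'}$ in which
$b_l$ and $b_{l'}$ lie on different circles. Thus
$-\omega(a\eta,c\xi)=\Pi^1$.

For $f=a\xi$, $g=c\eta$ we have $\zeta=1$, so $F_2=-F_1$ and $G_2=-G_1$.
Since $t\dot u_e(t)=\ind(e)\,u_e(t)$,
\[
F_0=\sum_{e\in E}\ind(e)\,w_e\frac{\partial z_{ij}(t)}{\partial w_e}
=t\dot z_{ij}(t)=t\langle a\otimes\xi,\dot X_N(t)\rangle,
\]
and similarly $G_0=s\langle c\otimes\eta,\dot X_N(s)\rangle$.
Now~\eqref{sum} reads $\omega(a\xi,c\eta)=\Pi^2$.
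\end{proof}

The bracket $\{\cdot,\cdot\}_N$ acts on the weights only, so it commutes
with $\partial_t$ and $\partial_s$. Thus Proposition~\ref{key} says that the
pullback by $M_N$ takes the bracket~\eqref{def} to $\{\cdot,\cdot\}_N$.

\begin{remark}
Substituting~\eqref{covector}, we find the values of $\Pi^1$ and $\Pi^2$ on
$(dz_{ij},dz_{i'j'})$ for all positions of the four vertices at once:
\begin{equation}\label{explicit1}
\begin{split}
\Pi^1={}&r_{ii'}\,z_{ij'}(s)z_{i'j}(t)+r_{j'j}\,z_{ij'}(t)z_{i'j}(s)\\
&-r_{ij}\,z_{ij'}(s)z_{i'j}(s)-r_{j'i'}\,z_{ij'}(t)z_{i'j}(t),
\end{split}
\end{equation}
\begin{equation}\label{explicit2}
\begin{split}
\Pi^2={}&(\sigma_{ij'}+\sigma_{ji'}-\sigma_{ii'}-\sigma_{jj'})\,
z_{ij}(t)z_{i'j'}(s)\\
&+2\mu_{ij}\,s\,z_{ij}(t)\dot z_{i'j'}(s)
-2\mu_{i'j'}\,t\,\dot z_{ij}(t)z_{i'j'}(s),
\end{split}
\end{equation}
where $\mu_{ij}=[j\le n_1]-[i\le n_1]$. In terms of $M_{ij}$,
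formula~\eqref{explicit1} gives the eleven cases of
\cite[Proposition 3.4]{GSV2}. Formula~\eqref{explicit2} replaces
\cite[Proposition 3.6]{GSV2}. The list printed in the arXiv version of that
proposition needs a correction: it has the opposite overall sign and, in two
positions, different derivative terms. The sign is easy to test on a network
whose only internal vertex is white, for which $\Pi^1$ and $\Pi^2$ must
coincide. The statements of the theorems of \cite{GSV2} are not affected.
\end{remark}

\subsection{Realization of rational matrices}
The Jacobi identity and the uniqueness in Theorem~\ref{mainrat} both follow
from the next statement, cf.\ \cite[Theorem 3.8]{GSV2}.

\begin{theorem}\label{realization}
For any rational matrix $Z=(Z_{ij})_{i\in I,j\in J}$ there is a weighted
network in $\Net_I$ such that $1-W(t)$ is invertible and
$z_{ij}(t)=Z_{ij}(t)$ whenever $t\ne0$ is not a pole of $Z$.
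\end{theorem}

\begin{proof}
Any directed graph with sources $b_i$, sinks $b_j$ and edge labels
$u_e(\lambda)$ defines a linear system
\[
y(b_i)=y_i\quad(i\in I),\qquad
y(v)=\sum_{e=(v',v)}y(v')\,u_e(t)\quad\text{for all other }v.
\]
For a network, the matrix of this system is $1-W(t)$. By~\eqref{green}, we
need a network for which, given any inputs $y_i$, the solution is unique and
satisfies $y(b_j)=\sum_iy_iZ_{ij}(t)$.

We first disregard planarity and degrees. Write
$Z_{ij}=p_{ij}/(1-q_{ij})$, where $p_{ij}$ and $q_{ij}$ are Laurent
polynomials and $1-q_{ij}$ vanishes only at poles of $Z_{ij}$. Write each of
$p_{ij}$, $q_{ij}$ as a nonempty sum of nonzero monomials, using $0=1-1$ if
necessary. For each pair $(i,j)$ take a vertex $v_{ij}$, an edge
$b_i\to v_{ij}$ labeled $1$, loops at $v_{ij}$ labeled by the monomials of
$q_{ij}$, and edges $v_{ij}\to b_j$ labeled by the monomials of $p_{ij}$.
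The system becomes
\[
(1-q_{ij}(t))\,y(v_{ij})=y_i,\qquad y(b_j)=\sum_{i\in I}p_{ij}(t)\,y(v_{ij}),
\]
and it has the required property.

Next, at every vertex merge the incoming edges by a binary tree of black
vertices, and then distribute the result to the outgoing edges by a binary
tree of white vertices. Label the new edges by $1$. Now the boundary
vertices have degree one and all other vertices are white or black. Draw
this graph in the annulus in general position, allowing crossings, so that
an edge labeled $\kappa\lambda^d$ has index $d$. Inside a small disk
disjoint from the cut, replace each crossing by the following planar graph,
in which unmarked edges have label $1$:
\[
\begin{array}{rcccl}
y'\to\circ&\multicolumn{3}{c}{\xrightarrow{\qquad\quad-1\quad\qquad}}&\bullet\to y''\\
&\searrow&&\nearrow&\\
&&\bullet\to\circ&&\\
&\nearrow&&\searrow&\\
y''\to\circ&\multicolumn{3}{c}{\xrightarrow{\qquad\quad-1\quad\qquad}}&\bullet\to y'
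\end{array}
\]
Its middle edge carries $y'+y''$, so its outputs are as shown. If crossings
divide an edge labeled $\kappa\lambda^d$, give the coefficient $\kappa$ to
one part and the coefficient $1$ to the others.

Every edge $e$ now has a label $\kappa_e\lambda^{\ind e}$ with
$\kappa_e\ne0$. The inserted graphs are acyclic, and eliminating the
unknowns inside them returns the previous system. It remains to put
$w_e=\varepsilon_e\kappa_e$, with the signs given by Lemma~\ref{signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainrat}]
We have seen that all maps $M_N$ respect the bracket~\eqref{def}. Take three
coordinates, at points $t_1,t_2,t_3$. Their Jacobi sum is a polynomial in
the coordinates at these points. Its pullback by any $M_N$ vanishes, because
$\{\cdot,\cdot\}_N$ is Poisson. By Theorem~\ref{realization}, every matrix
without poles at $t_1,t_2,t_3$ is the image of a point at which the
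pullbacks of these coordinates are regular. Hence the Jacobi sum is zero.

For the same reason, if all maps $M_N$ are Poisson for some bracket on
$\Rat_{k,m}$, then its value on two coordinates at $t$ and $s$ is prescribed
at every matrix without poles at $t$ and $s$. This proves uniqueness.
\end{proof}

\subsection{The trigonometric R-matrix}
Let $n=2k$, $n_1=k$ and $I=[1,k]$. Reverse the order of the columns of $M$,
that is, put $A_{pq}=M_{p,\,2k+1-q}$ for $p,q\in[1,k]$. Consider the
trigonometric R-matrix
\[
R(t,s)=\frac{t+s}{t-s}\sum_{p=1}^kE_{pp}\otimes E_{pp}
+\frac2{t-s}\sum_{1\le p<q\le k}
(t\,E_{pq}\otimes E_{qp}+s\,E_{qp}\otimes E_{pq}).
\]

\begin{theorem}\label{sklyanin}
For $\alpha=1$, $\beta=-1$, the bracket of Theorem~\ref{mainrat} is the
Sklyanin bracket
$\{A(t)\overset{\otimes}{,}A(s)\}=[R(t,s),A(t)\otimes A(s)]$.
\end{theorem}

\begin{proof}
The last two terms of~\eqref{explicit1} vanish, since sources and sinks lie
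on different circles. The signs $(-1)^{\nu(i,j)}=(-1)^{k-i}$ cancel. For
$j=2k+1-q$ and $j'=2k+1-q'$ we have $r_{j'j}=-r_{q'q}$. Hence
\[
\{A_{pq}(t),A_{p'q'}(s)\}_I
=r_{pp'}A_{p'q}(t)A_{pq'}(s)-r_{q'q}A_{pq'}(t)A_{p'q}(s).
\]
Since $R=\sum_{p,q=1}^kr_{pq}E_{pq}\otimes E_{qp}$, this is the coefficient
of $E_{pq}\otimes E_{p'q'}$ in the commutator.
\end{proof}

Entry by entry, these are the relations listed in
\cite[Section 3.4]{GSV2}.

\section{Induced brackets on Grassmannian loops}\label{sec:gr}

A function on $LG_k(n)$ is a rational function of finitely many jets of the
loop at nonzero points. The sets $LG_k^I(n)\simeq\Rat_{k,m}$ cover
$LG_k(n)$, and on each of them these are exactly the functions of
Section~\ref{induced}.

\begin{theorem}\label{maingr}
{\rm(i)} For any $n_1\in[0,n]$, $\alpha$ and $\beta$ there is a unique
Poisson bracket $\mathcal P^{n_1}_{\alpha,\beta}$ on $LG_k(n)$ with the
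following property. The map $X_N$ is Poisson for every network $N$ with $k$
sources, $n-k$ sinks and $n_1$ vertices on the outer circle, and for every
universal bracket satisfying~\eqref{cond}.

{\rm(ii)} For every $I$, the restriction of
$\mathcal P^{n_1}_{\alpha,\beta}$ to $LG_k^I(n)$ is $\{\cdot,\cdot\}_I$.
\end{theorem}

\begin{proof}
Let $\Phi$ and $\Psi$ be rational functions on $G_k(n)$. We claim that
\begin{equation}\label{global}
\{\partial_t^r\Phi(X(t)),\,\partial_s^{r'}\Psi(X(s))\}_I
=\partial_t^r\partial_s^{r'}\,\Pi_X(t,s)(d\Phi,d\Psi).
\end{equation}
For $r=r'=0$ this follows from~\eqref{def}, the Leibniz rule and the
bilinearity of $\Pi_X$. By~\eqref{def}, the bracket commutes with
$\partial_t$ and $\partial_s$ on the coordinates. By the chain rule it does
so on all functions of the jets at $t$ and $s$, which gives the general
case.

The definition~\eqref{Pi} of $\Pi_X$ does not involve $I$. If we take for
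$\Phi$ and $\Psi$ the coordinates of another chart $I'$, then \eqref{global}
becomes the definition of $\{\cdot,\cdot\}_{I'}$. So all the brackets
$\{\cdot,\cdot\}_I$ are restrictions of one bracket, given by the right hand
side of~\eqref{global}, and we take it for
$\mathcal P^{n_1}_{\alpha,\beta}$. This gives~(ii). For $N\in\Net_I$, the
map $X_N$ takes values in $LG_k^I(n)$ and coincides there with $M_N$. Hence
the Jacobi identity, the Poisson property of $X_N$ and the uniqueness
in~(i) follow from Theorem~\ref{mainrat}.
\end{proof}

\end{document}
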